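\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title[The Polaron measure by a covering estimate]{The Polaron measure at fixed coupling: identification and central limit theorem by a covering estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The path measure of the Fr\"ohlich Polaron is obtained by tilting three dimensional Brownian increments on $[-T,T]$ with the weight
$$
\exp\bigg\{\frac\alpha2\int_{-T}^T\int_{-T}^T\frac{\e^{-|t-s|}}{|\omega(t)-\omega(s)|}\,\d s\,\d t\bigg\}.
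$$
Mukherjee and Varadhan identified its limit as $T\to\infty$ for every $\alpha>0$ and proved a central limit theorem with an explicit variance. We give a short, self-contained proof of these results. It rests on one elementary estimate, applied twice: a Poisson process of intervals is exponentially unlikely to cover a long segment. Neither spectral theory nor the renewal theorem is used. The proof also gives an exponential rate of convergence and exponential mixing for every $\alpha>0$.
\end{abstract}

\maketitle

\section{The physical origin of the problem}

An electron in an ionic crystal deforms the lattice around it, and the deformation travels with the electron. The composite object is the \emph{Polaron}. In Fr\"ohlich's model the strength of the effect is set by a single number $\alpha>0$. Feynman \cite{F55} integrated out the lattice and was left with a Brownian path that attracts its own recent past through a Coulomb potential.

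The total mass of the resulting Gibbs weight determines the ground state energy, whose behavior for large $\alpha$ was found by Donsker and Varadhan \cite{DV83}. The effective mass depends on the paths themselves. Spohn \cite{Sp87} predicted that they are diffusive, with diffusion constant equal to the inverse of the effective mass; see also \cite{DS20}. Mukherjee and Varadhan \cite{MV} proved the diffusive behavior and described the infinite-volume measure. The purpose of this article is to simplify the proof of their theorems.

\section{The Polaron measure and its behavior over long times}

\subsection{Definition of the measure.}
Fix $\alpha>0$. Constants $C,c\in(0,\infty)$ may change from line to line and, outside Lemma \ref{lem:cover}, depend only on $\alpha$. Let $\P$ be the law of three dimensional Brownian increments on $\R$, with expectation $\E$. Events concerning a path $\omega$ always refer to its increments. For a compact interval $J$ put
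\begin{equation}\label{rho}
\rho_{J,\omega}(\d s\,\d t)=\frac{\alpha\,\e^{-(t-s)}}{|\omega(t)-\omega(s)|}\,\one\{s<t,\ [s,t]\subset J\}\,\d s\,\d t .
\end{equation}
We regard this as a measure on intervals $I=[s,t]$, and write $|I|=t-s$ for the length and $|\rho_{J,\omega}|$ for the total mass. The Polaron measure on $J$ is
$$
\widehat\P_J(\d\omega)=\frac1{Z(|J|)}\,\e^{|\rho_{J,\omega}|}\,\P(\d\omega),\qquad Z(|J|)=\E\big[\e^{|\rho_{J,\omega}|}\big],
$$
and $\widehat\P_{\alpha,T}=\widehat\P_{[-T,T]}$. The Coulomb singularity is dealt with once, in the following crude bound. Its proof takes a few lines and is given in the Appendix; for much finer bounds see \cite{BT17}.

\begin{lemma}\label{lem:apriori}
There is $M=M(\alpha)<\infty$ such that for every $J$,
$$
\E\bigg[\exp\bigg\{2\int\e^{|I|/2}\rho_{J,\omega}(\d I)\bigg\}\bigg]\le 2\,\e^{M|J|}.
$$
\end{lemma}

In particular $1<Z(T)\le2\e^{MT}$ for $T>0$. Discarding the interaction between two adjacent intervals gives $Z(S+T)\ge Z(S)Z(T)$. By Fekete's lemma,
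\begin{equation}\label{g}
g=g(\alpha):=\lim_{T\to\infty}\frac1T\log Z(T)\in(0,\infty),\qquad\text{and}\qquad Z(T)\le\e^{gT}\quad\text{for all }T.
\end{equation}

\subsection{The limit $T\to\infty$.}
The three main results of \cite{MV} are as follows.
\begin{itemize}
\item For every $\alpha$, the measures $\widehat\P_{\alpha,T}$ converge locally in total variation to an explicit mixture $\widehat\P_\alpha$ of Gaussian measures.
\item For every $\alpha$, the vector $(\omega(T)-\omega(-T))/\sqrt{2T}$ is asymptotically normal under both $\widehat\P_{\alpha,T}$ and $\widehat\P_\alpha$, with an explicit variance $\sigma^2(\alpha)\in(0,1)$.
\item For small $\alpha$, the measure $\widehat\P_\alpha$ is exponentially mixing.
\end{itemize}
We prove all three for every $\alpha>0$. They are stated precisely as Theorems \ref{thm:limit}--\ref{thm:mix}.

\subsection{Earlier proofs.}
The methods of \cite{BS05,G06,M22} require an interaction that is bounded or has finite range in time, so they do not apply here. Mukherjee and Varadhan expand the exponential weight and obtain a random collection of time intervals, which splits into independent clusters. The difficulty is to show that the clusters, weighted by $\e^{-g\cdot\text{length}}$, have the right total mass and a finite mean length. We know of three ways in which this has been done.

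The corrected version of \cite{MV} bounds the total mass from above by a truncation argument. It then shows that uncovered time has positive density, and uses a relative entropy estimate to show that the number of clusters is proportional to the volume. Exponential mixing needs a separate Lyapunov function argument, valid for small $\alpha$.

Betz and Polzer \cite{BP22} show that the required property is equivalent to the existence of a ground state of the Fr\"ohlich Hamiltonian at zero momentum that overlaps the vacuum. They take this fact from spectral theory, and go on to prove a functional central limit theorem. Polzer \cite{P23} gives a concise version through Laplace transforms, and deduces an exponential moment for the cluster length from the spectral gap.

A further proof, which we know only from the account in \cite[Section 1]{BP23}, involves a positive lower bound on the average of $Z(t)Z(T-t)/Z(T)$ over $t\in[0,T]$. Hinrichs and Polzer \cite{HP25} show that, when $Z$ is the Laplace transform of a spectral measure, this average converges to the mass of the atom at the bottom of its support. Such a bound yields a finite mean length, but not by itself an exponential moment.

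In each case renewal theory is then used to pass to infinite volume.

\subsection{Outline of the proof.}
Given the path, the random intervals form a Poisson process with intensity \eqref{rho}. A long cluster covers a long segment, and Lemma \ref{lem:cover} shows that this is exponentially unlikely. Hence the weight of a single cluster grows at an exponential rate strictly smaller than $g$. Its Laplace transform is then finite and continuous near $g$, and the correct total mass follows from the sum of a geometric series. All moments of the cluster length come with it.

To pass to the limit we build the processes with different starting times from one Poisson process of proposed clusters. They merge at any time that no proposal covers. A second application of Lemma \ref{lem:cover} shows that this happens quickly, which gives both convergence and mixing. The central limit theorem then follows from the law of large numbers.

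\begin{remark}[Sources of the ideas]
The Gaussian representation, the clusters and the conditional Poisson property in Section \ref{sec:gauss} are due to \cite{MV}; the last is made explicit in \cite{BP23}. So is the reduction of the central limit theorem to a law of large numbers for the conditional variance. Formula \eqref{laplace} appears in \cite{P23}. The conditioning in the Appendix is the one behind the determinant bound in the appendix of \cite{MV}. Showing that irreducible pieces grow at a strictly smaller rate is the ``mass gap'' strategy of Ornstein--Zernike theory \cite{CC86}. Coverings by Poisson intervals are a classical subject \cite{Sh72}. The construction in Section \ref{sec:coupling} is a coupling from the past \cite{PW96} for a loss network, in the spirit of \cite{FFG01}. The contribution of this article is Lemma \ref{lem:cover} and its two applications, which we have not found in the literature on the Polaron.
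\end{remark}

\noindent\emph{Organization.} Section \ref{sec:gauss} derives the Gaussian representation. Section \ref{sec:est} contains the covering estimate and the bound on a single cluster. The main theorems are stated and proved in Section \ref{sec:main}. Section \ref{sec:outlook} is a brief outlook, and the Appendix proves Lemma \ref{lem:apriori}.

\section{The Polaron as a mixture of Gaussian measures}\label{sec:gauss}

\subsection{Gaussian measures attached to marked intervals.}
A \emph{configuration} $\eta$ is a finite collection of intervals $[s_i,t_i]$, $1\le i\le n$, each with a mark $u_i>0$. We label them so that $s_1<\dots<s_n$. Define
$$
H_\eta(\omega)=\frac12\sum_{i=1}^nu_i^2\,|\omega(t_i)-\omega(s_i)|^2,\qquad
\Phi(\eta)=\E\big[\e^{-H_\eta}\big],\qquad
\mathbf P_\eta=\frac{\e^{-H_\eta}}{\Phi(\eta)}\,\P .
$$
Under $\mathbf P_\eta$ the three coordinates of the increments are independent copies of a centered Gaussian process.

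\begin{lemma}\label{lem:var}
Under $\mathbf P_\eta$ each coordinate of $\omega(b)-\omega(a)$ has variance at most $b-a$. The inequality is strict if some interval of $\eta$ meets $[a,b]$ in positive length.
\end{lemma}

\begin{proof}
Work in one coordinate. Put $X_i=u_i(\omega(t_i)-\omega(s_i))$ and let $\Sigma$ be the covariance matrix of $X$ under $\P$. Tilting by $\e^{-|X|^2/2}$ is the same as conditioning on $X+X'=0$, where $X'$ is an independent standard normal vector. The variance is therefore $b-a-\langle\beta,(\Id+\Sigma)^{-1}\beta\rangle$, where $\beta_i=u_i\,\big|[a,b]\cap[s_i,t_i]\big|$.
\end{proof}

\subsection{The mixing measure and its clusters.}
Let $\Lambda$ be the measure on configurations that gives mass $1$ to the empty one and, on those with $n\ge 1$ intervals, equals
\begin{equation}\label{Lambda}
\one\{s_1<\dots<s_n\}\prod_{i=1}^n\alpha\sqrt{2/\pi}\;\e^{-(t_i-s_i)}\,\d s_i\,\d t_i\,\d u_i .
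\end{equation}
Write $\eta\subset J$ if all intervals of $\eta$ lie in $J$, and set
$$
\mathbb G_J(\d\eta\,\d\omega)=\frac1{Z(|J|)}\,\one\{\eta\subset J\}\,\e^{-H_\eta(\omega)}\,\Lambda(\d\eta)\,\P(\d\omega).
$$

\begin{theorem}\label{thm:mixture}
$\mathbb G_J$ is a probability measure, and it has the following properties.
\begin{enumerate}
\item[(i)] The path $\omega$ has law $\widehat\P_J$. Given $\omega$, the intervals of $\eta$ form a Poisson process with intensity $\rho_{J,\omega}$.
\item[(ii)] The configuration $\eta$ has law $\widehat\Theta_J=Z(|J|)^{-1}\one\{\eta\subset J\}\,\Phi\,\Lambda$. Given $\eta$, the path has law $\mathbf P_\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\omega$ and integrate out the marks with
\begin{equation}\label{coulomb}
\frac1{|x|}=\sqrt{\frac2\pi}\int_0^\infty\e^{-u^2|x|^2/2}\,\d u .
\end{equation}
This turns $\one\{\eta\subset J\}\e^{-H_\eta(\omega)}\Lambda(\d\eta)$ into $\sum_n\rho_{J,\omega}^{\otimes n}/n!$, viewed as a measure on unordered collections of intervals. That sum is $\e^{|\rho_{J,\omega}|}$ times the law of the Poisson process, which proves (i) and the normalization. Part (ii) is the definition of $\Phi$ and $\mathbf P_\eta$.
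\end{proof}

A \emph{cluster} is a nonempty configuration whose intervals have a connected union. Every cluster is a translate $a+\xi$ of a cluster $\xi$ with union $[0,\ell(\xi)]$. By translation invariance, the restriction of $\Phi\Lambda$ to clusters has the form $\d a\,\kappa(\d\xi)$. Explicitly, $\kappa$ is $\Phi(\xi)$ times \eqref{Lambda}, with $s_1=0$ and $\d s_1$ omitted.

A configuration in $J$ consists of $k\ge0$ clusters. Read from left to right, they are translates of $\xi_1,\dots,\xi_k$, preceded by uncovered \emph{gaps} of lengths $x_1,\dots,x_k$. The measure \eqref{Lambda} is a product over the clusters. So is $\Phi$, because Brownian increments are independent. Hence, for $|J|=T$ and on configurations with $k$ clusters,
\begin{equation}\label{product}
Z(T)\,\widehat\Theta_J(\d\eta)=\one\Big\{\sum_{j=1}^k\big(x_j+\ell(\xi_j)\big)\le T\Big\}\prod_{j=1}^k\d x_j\,\kappa(\d\xi_j).
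\end{equation}
For the same reason, under $\mathbf P_\eta$ the increments on different clusters and gaps are independent. They follow a translate of $\mathbf P_{\xi_j}$ on the $j$th cluster and are Brownian on the gaps. We use this description to define $\mathbf P_\eta$ also when $\eta$ is an infinite, locally finite sequence of disjoint clusters.

Take the total mass in \eqref{product}, sum over $k$, and integrate against $\e^{-\lambda T}\d T$. For every $\lambda>0$ we obtain the identity in $[0,\infty]$
\begin{equation}\label{laplace}
\int_0^\infty\e^{-\lambda T}Z(T)\,\d T=\frac1\lambda\sum_{k\ge0}\Big(\frac{K(\lambda)}\lambda\Big)^k,
\qquad\text{where}\quad K(\lambda)=\int\e^{-\lambda\ell(\xi)}\,\kappa(\d\xi).
\end{equation}

\section{Estimates with respect to Poisson processes of intervals}\label{sec:est}

\subsection{The covering estimate.}
The intensity in the next lemma need not be translation invariant or satisfy any local bound.

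\begin{lemma}\label{lem:cover}
For all $\delta,M>0$ there are $C,c>0$ with the following property. Let $N>0$, and let $\rho$ be a measure on compact intervals with
$$
\int\e^{\delta|I|}\,\rho(\d I)\le MN .
$$
Then the Poisson process with intensity $\rho$ covers $[0,N]$ with probability at most $C\e^{-cN}$.
\end{lemma}

\begin{proof}
Fix $L\ge4/\delta$ so large that
$$
c:=\frac{\e^{-2M/\delta}}{4L}-M\e^{-\delta L/2}>0 .
$$
Taking $C=\e^{cL}$, we may assume $N\ge L$. Then $n=\lfloor N/L\rfloor\ge N/(2L)$.

Let $h(\tau)=\rho\{I:\tau\in I\}$, so that $\int h(\tau)\,\d\tau=\int|I|\,\rho(\d I)\le MN/\delta$. By averaging over $\tau\in[0,L]$ we find a grid $\tau_j=\tau+jL\in[0,N]$, $0\le j<n$, with
\begin{equation}\label{grid}
\frac1n\sum_{j}h(\tau_j)\le\frac{MN}{\delta Ln}\le\frac{2M}\delta .
\end{equation}

Call an interval \emph{short} if $|I|<L$ and \emph{long} otherwise. Let $U$ be the number of grid points that lie in no short interval of the process. Let $V$ be the sum of $2|I|/L$ over its long intervals. A long interval contains at most $1+|I|/L\le2|I|/L$ grid points, so covering $[0,N]$ forces $U\le V$. Since $U$ and $V$ are independent, the probability of covering is at most $\mathrm E[\e^{-U}]\,\mathrm E[\e^{V}]$.

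A short interval contains at most one grid point. Thus $U$ is a sum of $n$ independent indicators, the $j$th of which has mean at least $\e^{-h(\tau_j)}$. Using $1-\e^{-1}\ge\frac12$, then Jensen's inequality and \eqref{grid},
$$
\mathrm E[\e^{-U}]\le\exp\Big\{-\frac12\sum_j\e^{-h(\tau_j)}\Big\}\le\exp\Big\{-\frac{N}{4L}\,\e^{-2M/\delta}\Big\}.
$$
For a long interval, $2|I|/L\le\delta|I|/2\le\delta|I|-\delta L/2$. Therefore
$$
\mathrm E[\e^{V}]=\exp\Big\{\int_{|I|\ge L}\big(\e^{2|I|/L}-1\big)\,\rho(\d I)\Big\}\le\exp\big\{MN\e^{-\delta L/2}\big\}.
$$
The product of the two bounds is $\e^{-cN}$.
\end{proof}

\subsection{The estimate on a single cluster.}

\begin{theorem}\label{thm:cluster}
For every $\alpha>0$ we have $K(g-\eps)<\infty$ for some $\eps>0$, and $K(g)=g$. Consequently
\begin{equation}\label{Pihat}
\widehat\Pi_\alpha(\d\xi)=g^{-1}\,\e^{-g\ell(\xi)}\,\kappa(\d\xi)
\end{equation}
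is a probability measure with $\int\e^{\eps\ell}\,\d\widehat\Pi_\alpha<\infty$.
\end{theorem}

\begin{proof}
Let $N\ge1$ and $J=[-1,N+2]$. If $N+1\le\ell(\xi)\le N+2$ and $a\in[-1,0]$, then the cluster $a+\xi$ lies in $J$ and covers $[0,N]$. By the case $k=1$ of \eqref{product} and Theorem \ref{thm:mixture}(i),
$$
\kappa(N+1\le\ell\le N+2)\le Z(N+3)\,\widehat\Theta_J\big(\eta\text{ covers }[0,N]\big)=\E\big[\e^{|\rho_{J,\omega}|}\,\pi(\omega)\big],
$$
where $\pi(\omega)$ is the probability that the Poisson process with intensity $\rho_{J,\omega}$ covers $[0,N]$.

Put $B=\int\e^{|I|/2}\rho_{J,\omega}(\d I)\ge|\rho_{J,\omega}|$, and take $M$ from Lemma \ref{lem:apriori}. On $\{B\le MN\}$, Lemma \ref{lem:cover} with $\delta=\frac12$ gives $\pi(\omega)\le C\e^{-cN}$. On $\{B>MN\}$ we have $\e^{|\rho_{J,\omega}|}\le\e^{2B-MN}$. By \eqref{g} and Lemma \ref{lem:apriori},
$$
\kappa(N+1\le\ell\le N+2)\le C\e^{-cN}\e^{g(N+3)}+2\e^{3M}.
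$$
Also $\kappa(\ell\le2)\le Z(3)$ by \eqref{product}. So $K(\lambda)<\infty$ for all $\lambda>\max(g-c,0)$. In particular, $K$ is finite and continuous in a neighborhood of $g$.

By \eqref{g}, the left side of \eqref{laplace} is finite for $\lambda>g$ and infinite for $0<\lambda<g$. Hence $K(\lambda)<\lambda$ in the first case and $K(\lambda)\ge\lambda$ in the second. Continuity gives $K(g)=g$.
\end{proof}

\begin{remark}[The birth and death description]\label{rem:bd}
In \cite{MV} the cluster law is written in terms of a population with immigration rate $\alpha$ and independent exponential lifetimes of mean $1$. Let $\Pi_\alpha$ be the law of the lifetimes $[s_i,t_i]$ up to extinction, starting from one individual at time $0$. A history with $n$ individuals has exactly $n-1$ arrivals in $(0,\ell]$, so $\Pi_\alpha$ has density $\alpha^{n-1}\e^{-\alpha\ell}\prod_i\e^{-(t_i-s_i)}$. Comparing with \eqref{Lambda} and writing $\lambda=g-\alpha$, we get
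$$
\widehat\Pi_\alpha=\frac\alpha{\alpha+\lambda}\,\e^{-\lambda\ell}\Big(\frac2\pi\Big)^{n/2}\Phi\;\d u_1\cdots\d u_n\,\d\Pi_\alpha .
$$
This is the cluster law of \cite{MV}. Their gap law is the exponential law of rate $\alpha$ tilted by $\e^{-\lambda x}$, which is the exponential law of rate $g$. Their conditions $q(\alpha)=1$ and $L(\alpha)<\infty$ say that $K(g)=g$ and $\int\ell\,\d\widehat\Pi_\alpha<\infty$.
\end{remark}

\section{The limiting measure, the central limit theorem and mixing}\label{sec:main}

Consider the \emph{alternating process} started at time $b$. It consists of gaps and clusters in turn, beginning with a gap, and all of them are independent. The gaps are exponential with rate $g$ and the clusters have law $\widehat\Pi_\alpha$. Let $\widehat{\mathbb Q}_\alpha$ be its stationary version, that is, its limit in law as $b\to-\infty$. The existence of this limit is part of Section \ref{sec:coupling}. Define
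\begin{equation}\label{limit}
\widehat\P_\alpha=\int\mathbf P_\eta\;\widehat{\mathbb Q}_\alpha(\d\eta).
\end{equation}
By Remark \ref{rem:bd}, this is the measure identified in \cite{MV}.

\begin{theorem}[The infinite-volume limit]\label{thm:limit}
Let $\alpha>0$. For all $0<A<T$ and every event $F$ determined by the increments in $[-A,A]$,
$$
\big|\widehat\P_{\alpha,T}(F)-\widehat\P_\alpha(F)\big|\le C\e^{-c(T-A)} .
$$
In particular, $\widehat\P_{\alpha,T}\to\widehat\P_\alpha$ in total variation on every bounded interval.
\end{theorem}

Let $v(\xi)$ be the variance under $\mathbf P_\xi$ of one coordinate of $\omega(\ell(\xi))-\omega(0)$.

\begin{theorem}[The central limit theorem]\label{thm:clt}
Let $\alpha>0$ and $\psi_T=(\omega(T)-\omega(-T))/\sqrt{2T}$. Under $\widehat\P_{\alpha,T}$, and also under $\widehat\P_\alpha$, the law of $\psi_T$ converges as $T\to\infty$ to $N(0,\sigma^2(\alpha)\Id)$, where
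$$
\sigma^2(\alpha)=\frac{g^{-1}+\int v\,\d\widehat\Pi_\alpha}{g^{-1}+\int\ell\,\d\widehat\Pi_\alpha}\in(0,1).
$$
In both cases the expectation of $\langle w,\psi_T\rangle^2$ converges to $\sigma^2(\alpha)$ for every unit vector $w\in\R^3$.
\end{theorem}

\begin{theorem}[Exponential mixing]\label{thm:mix}
Let $\alpha>0$ and $A>0$. Under $\widehat\P_\alpha$, the joint law of the increments in $(-\infty,-A]$ and the increments in $[A,\infty)$ is within $C\e^{-cA}$ in total variation of the product of its two marginals.
\end{theorem}

\subsection{A coupling of all starting times.}\label{sec:coupling}
Take a Poisson process of \emph{proposals} $(a,\xi,\gamma)$ with intensity $g\,\d a\,\widehat\Pi_\alpha(\d\xi)\,\mathbf P_\xi(\d\gamma)$, $a\in\R$. Such a proposal \emph{starts} at $a$ and \emph{occupies} $[a,a+\ell(\xi)]$. Take also an independent path $W$ with law $\P$. We write $\Pr$ and $\mathrm E$ for probability and expectation on this space.

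For $b\in\R$ define a pair $(\eta^b,\omega^b)$ on $[b,\infty)$ as follows. Accept the first proposal that starts after $b$. Then accept the first one that starts after the accepted one ends, and so on. Let $\eta^b$ consist of the accepted clusters $a+\xi$. Let $\omega^b$ have the increments of $\gamma(\cdot-a)$ on each accepted cluster, and those of $W$ on the gaps. By the lack of memory of the Poisson process, $\eta^b$ is the alternating process started at $b$. Acceptance does not depend on the paths $\gamma$ or on $W$, so given $\eta^b$ the path $\omega^b$ has law $\mathbf P_{\eta^b}$.

Call a time \emph{free} if no proposal occupies it, whether accepted or not. Let $D^b_t$ be the event that $t$ lies in a gap of $\eta^b$.

\begin{lemma}\label{lem:cond}
Let $J=[b,t]$ have length $T$. Conditionally on $D^b_t$, the restriction of $(\eta^b,\omega^b)$ to $J$ has law $\mathbb G_J$. Moreover,
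$$
\Pr(D^b_t)=\e^{-gT}Z(T)\ge p_0:=\exp\Big\{-g\int\ell\,\d\widehat\Pi_\alpha\Big\}>0 .
$$
\end{lemma}

\begin{proof}
The probability of seeing $x_1,\xi_1,\dots,x_k,\xi_k$ in $J$, followed by a gap that extends beyond $t$, is
$$
\prod_{j=1}^k\Big[g\e^{-gx_j}\d x_j\;g^{-1}\e^{-g\ell(\xi_j)}\kappa(\d\xi_j)\Big]\cdot\e^{-g(T-\sum_j(x_j+\ell(\xi_j)))}
=\e^{-gT}\prod_{j=1}^k\d x_j\,\kappa(\d\xi_j).
$$
Now compare with \eqref{product} and Theorem \ref{thm:mixture}(ii). For the lower bound, note that $t$ is free with probability $p_0$, and that $D^b_t$ then occurs.
\end{proof}

Suppose that $\tau\ge b$ is free. Every proposal that starts before $\tau$ has ended before $\tau$. Hence the first proposal starting after $\tau$ is accepted, and
\begin{equation}\label{merge}
(\eta^b,\omega^b)\ \text{ and }\ (\eta^\tau,\omega^\tau)\ \text{ coincide on }[\tau,\infty).
\end{equation}

Free times are easy to find. For $N\ge1$, the occupied intervals that meet $[0,N]$ form a Poisson process whose intensity $\rho$ satisfies
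$$
\int\e^{\eps|I|/2}\rho(\d I)=g\int(N+\ell)\,\e^{\eps\ell/2}\,\d\widehat\Pi_\alpha\le CN,
$$
by Theorem \ref{thm:cluster}. Lemma \ref{lem:cover} and translation invariance give, for every compact interval $J$,
\begin{equation}\label{free}
\Pr(J\text{ contains no free time})\le C\e^{-c|J|}.
\end{equation}

In particular, the set of free times is almost surely unbounded in both directions. By \eqref{merge}, on any half-line $[t,\infty)$ the pair $(\eta^b,\omega^b)$ is eventually constant as $b\to-\infty$. Denote the limit by $(\eta^{-\infty},\omega^{-\infty})$. The construction commutes with time shifts, so the limit is stationary. Thus $\widehat{\mathbb Q}_\alpha$ exists and is the law of $\eta^{-\infty}$, and $\omega^{-\infty}$ has law $\widehat\P_\alpha$. We record two facts, valid for $-\infty\le b\le b'\le t$ with $b'$ finite.
\begin{enumerate}
\item[(a)] The pairs $(\eta^b,\omega^b)$ and $(\eta^{b'},\omega^{b'})$ coincide on $[t,\infty)$, except on an event of probability at most $C\e^{-c(t-b')}$. This follows from \eqref{merge} and \eqref{free}.
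\item[(b)] The increments of $\omega^b$ up to time $b'$ are independent of $(\eta^{b'},\omega^{b'})$. Indeed, the former depend only on the proposals starting before $b'$ and the increments of $W$ before $b'$. The latter depends only on those after $b'$.
\end{enumerate}

\subsection{Proofs of the three theorems.}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $r=C\e^{-c(T-A)}$, with the constants of (a). By (a), the events $\{\omega^{-T}\in F\}$ and $\{\omega^{-\infty}\in F\}$ differ by a set of probability at most $r$. The same holds for $D^{-T}_T$ and $D^A_T$. By (b), the events $\{\omega^{-\infty}\in F\}$ and $D^A_T$ are independent. Hence
$$
\Big|\Pr\big(\{\omega^{-T}\in F\}\cap D^{-T}_T\big)-\widehat\P_\alpha(F)\Pr\big(D^{-T}_T\big)\Big|\le3r .
$$
Divide by $\Pr(D^{-T}_T)\ge p_0$ and apply Lemma \ref{lem:cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $b\in\{0,-\infty\}$. Given $\eta^b$, the increment $\omega^b(t)-\omega^b(0)$ has law $N(0,V^b_t\,\Id)$, where $0\le V_t^b\le t$ by Lemma \ref{lem:var}. Let $x_j,\xi_j$ be the gaps and clusters of $\eta^0$, and put $S_k=\sum_{j\le k}(x_j+\ell(\xi_j))$. For $S_k\le t<S_{k+1}$, Lemma \ref{lem:var} gives
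$$
0\le V^0_t-\sum_{j\le k}\big(x_j+v(\xi_j)\big)\le S_{k+1}-S_k .
$$
By the strong law of large numbers, $V_t^0/t\to\sigma^2(\alpha)$ almost surely. If $\tau\ge0$ is free, then \eqref{merge} gives $|V^{-\infty}_t-V^0_t|\le\tau$ for all $t\ge\tau$. So $V_t^{-\infty}/t$ has the same limit.

Shift $[-T,T]$ to $[0,2T]$. Under $\widehat\P_\alpha$, the law of $\psi_T$ is a mixture of the laws $N(0,Y_T\,\Id)$, with $Y_T=V^{-\infty}_{2T}/(2T)$. By Lemma \ref{lem:cond}, the same holds under $\widehat\P_{\alpha,T}$, with $Y_T$ distributed as $V^0_{2T}/(2T)$ conditioned on $D^0_{2T}$. This event has probability at least $p_0$. So in both cases $Y_T\in[0,1]$ converges to $\sigma^2(\alpha)$ in probability. The characteristic function of $\psi_T$ at $\theta\in\R^3$ is $\mathrm E[\e^{-|\theta|^2Y_T/2}]$, and the mean of $\langle w,\psi_T\rangle^2$ is $\mathrm E[Y_T]$. Both limits follow by bounded convergence.

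Finally, $\sigma^2(\alpha)>0$ because $g$ and $\int\ell\,\d\widehat\Pi_\alpha$ are finite. Also $\sigma^2(\alpha)<1$, because $v(\xi)<\ell(\xi)$ for every cluster by Lemma \ref{lem:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Let $\mu_-$ and $\mu_+$ be the two marginals, and let $\nu$ be the law of the increments of $\omega^0$ in $[A,\infty)$. By (a), these increments agree with those of $\omega^{-\infty}$ except with probability $C\e^{-cA}$. By (b), they are independent of the increments of $\omega^{-\infty}$ in $(-\infty,-A]$. So the joint law is within $C\e^{-cA}$ of $\mu_-\otimes\nu$, and $\nu$ is within $C\e^{-cA}$ of $\mu_+$.
\end{proof}

\section{Outlook: the partition function and strong coupling}\label{sec:outlook}

Lemma \ref{lem:cond}, fact (a) and stationarity give
$$
\e^{-gT}Z(T)=\widehat{\mathbb Q}_\alpha(0\text{ lies in a gap})+O(\e^{-cT}),
$$
and the constant on the right is at least $p_0$. This is the path integral counterpart of the spectral information used in \cite{BP22,P23}. Here it is a consequence of the proof rather than an ingredient.

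The rate $c$ that we obtain deteriorates rapidly as $\alpha$ grows, because of the factor $\e^{-2M/\delta}$ in Lemma \ref{lem:cover}. Our estimates therefore say little about the limit $\alpha\to\infty$. For the behavior of $\widehat\P_\alpha$ and $\sigma^2(\alpha)$ in that regime we refer to \cite{MV18,BMSV}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $Y$ have law $N(0,y\,\Id)$ and let $x\in\R^3$. A Gaussian integration gives $\mathrm E[\e^{-u^2|x+Y|^2/2}]\le(1+u^2y)^{-3/2}$. Hence, by \eqref{coulomb},
\begin{equation}\label{onestep}
\mathrm E\big[|x+Y|^{-1}\big]\le\int_0^\infty(1+u^2y)^{-3/2}\,\d u=y^{-1/2}.
\end{equation}

Take $J=[0,T]$. Let $0=t_0<t_1<\dots<t_n$ and $0<s_i<t_i$, and put $r_i=t_i-s_i$ and $y_i=t_i-t_{i-1}$. Condition on the increments up to time $\max(s_n,t_{n-1})$. This fixes every factor of the product below except the last, and leaves an independent increment of duration $\min(r_n,y_n)$. Applying \eqref{onestep} and repeating, we get
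$$
\E\prod_{i=1}^n\frac1{|\omega(t_i)-\omega(s_i)|}\le\prod_{i=1}^n\min(r_i,y_i)^{-1/2}\le\prod_{i=1}^n\big(r_i^{-1/2}+y_i^{-1/2}\big).
$$
Now expand the exponential in the lemma, and order the right endpoints $t_i$ to cancel the factor $1/n!$. Use $\one\{t_n\le T\}\le\e^{MT}\prod_i\e^{-My_i}$, and integrate over all $r_i,y_i>0$. The expectation is then at most $\e^{MT}\sum_{n\ge0}\theta^n$, where
$$
\theta=2\alpha\int_0^\infty\!\!\int_0^\infty\e^{-r/2-My}\big(r^{-1/2}+y^{-1/2}\big)\,\d r\,\d y
=2\alpha\bigg(\frac{\sqrt{2\pi}}M+2\sqrt{\frac\pi M}\bigg).
$$
Choose $M$ so large that $\theta\le\frac12$.
\end{proof}

\begin{thebibliography}{BMSV}

\bibitem[BMSV]{BMSV} R. Bazaes, C. Mukherjee, M. Sellke and S.R.S. Varadhan, Effective mass of the Fr\"ohlich Polaron and the Landau--Pekar--Spohn conjecture, arXiv:2307.13058.

\bibitem[BP22]{BP22} V. Betz and S. Polzer, A functional central limit theorem for Polaron path measures, \emph{Comm. Pure Appl. Math.} 75 (2022); arXiv:2106.06447.

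\bibitem[BP23]{BP23} V. Betz and S. Polzer, Effective mass of the Polaron: a lower bound, \emph{Comm. Math. Phys.} 399 (2023); arXiv:2201.06445.

\bibitem[BS05]{BS05} V. Betz and H. Spohn, A central limit theorem for Gibbs measures relative to Brownian motion, \emph{Probab. Theory Related Fields} 131 (2005).

\bibitem[BT17]{BT17} G. Bley and L. Thomas, Estimates on functional integrals of quantum mechanics and non-relativistic quantum field theory, \emph{Comm. Math. Phys.} 350 (2017).

\bibitem[CC86]{CC86} J.T. Chayes and L. Chayes, Ornstein--Zernike behavior for self-avoiding walks at all noncritical temperatures, \emph{Comm. Math. Phys.} 105 (1986).

\bibitem[DV83]{DV83} M.D. Donsker and S.R.S. Varadhan, Asymptotics for the Polaron, \emph{Comm. Pure Appl. Math.} 36 (1983).

\bibitem[DS20]{DS20} W. Dybalski and H. Spohn, Effective mass of the polaron -- revisited, \emph{Ann. Henri Poincar\'e} 21 (2020); arXiv:1908.03432.

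\bibitem[FFG01]{FFG01} R. Fern\'andez, P.A. Ferrari and N.L. Garcia, Loss network representation of Peierls contours, \emph{Ann. Probab.} 29 (2001).

\bibitem[F55]{F55} R.P. Feynman, Slow electrons in a polar crystal, \emph{Phys. Rev.} 97 (1955).

\bibitem[G06]{G06} M. Gubinelli, Gibbs measures for self-interacting Wiener paths, \emph{Markov Process. Related Fields} 12 (2006).

\bibitem[HP25]{HP25} B. Hinrichs and S. Polzer, Wiener-type theorems for the Laplace transform. With applications to ground state problems, arXiv:2511.02867.

\bibitem[M22]{M22} C. Mukherjee, Central limit theorem for Gibbs measures on path spaces including long range and singular interactions and homogenization of the stochastic heat equation, \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem[MV]{MV} C. Mukherjee and S.R.S. Varadhan, Identification of the Polaron measure I: Fixed coupling regime and the central limit theorem for large times, \emph{Comm. Pure Appl. Math.} 73 (2020); Corrigendum and addendum, ibid. 75 (2022). We refer to the corrected version, arXiv:1802.05696.

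\bibitem[MV18]{MV18} C. Mukherjee and S.R.S. Varadhan, Identification of the Polaron measure in strong coupling and the Pekar variational formula, arXiv:1812.06927.

\bibitem[P23]{P23} S. Polzer, Renewal approach for the energy--momentum relation of the Fr\"ohlich polaron, \emph{Lett. Math. Phys.} 113 (2023); arXiv:2206.14425.

\bibitem[PW96]{PW96} J.G. Propp and D.B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} 9 (1996).

\bibitem[Sh72]{Sh72} L.A. Shepp, Covering the line with random intervals, \emph{Z. Wahrsch. Verw. Gebiete} 23 (1972).

\bibitem[Sp87]{Sp87} H. Spohn, Effective mass of the polaron: a functional integral approach, \emph{Ann. Physics} 175 (1987).

\end{thebibliography}

\end{document}
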